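# A short proof that very general Horikawa surfaces contain finitely many rational and elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Aravena, Negrete and Yeong on the pseudo-hyperbolicity of Horikawa surfaces. All cases follow from one genus bound, proved with the two vector fields $z\partial_z$ and $t\partial_t$ along a surface $z^2=F(x,t)$. We also recover the number of rational and elliptic curves on the very general member of each moduli component. Together with a height inequality of Vojta, the bound gives pseudo-algebraic hyperbolicity in Demailly's sense in all cases of the theorem with $p_g\ge4$.

## 1. Introduction

We work over $\mathbb C$. Curves are irreducible, and genus means geometric genus. A *Horikawa surface* is a minimal surface of general type with $K^2=2p_g-4$ (*first kind*) or $K^2=2p_g-3$ (*second kind*). It is *very general* if it lies outside a suitable countable union of proper closed subsets of an irreducible component of the moduli space.

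**Theorem 1** ([ANY, main theorem]). *A very general Horikawa surface with $p_g\ge5$ contains only finitely many curves of genus $0$ or $1$. So does a very general Horikawa surface of the first kind with $p_g\in\{3,4\}$.*

**Previous work.** Roulleau and Rousseau [RR], using inequalities of Xi Chen, proved that the very general double plane with branch curve of degree 10 is algebraically hyperbolic. They also excluded rational curves on several other very general Horikawa surfaces. Ciliberto, Flamini and Zaidenberg [CFZ] gave genus bounds for very general double planes.

The only proof of Theorem 1 that I know is that of [ANY]. It passes from a double cover to an orbifold and then to a logarithmic pair, and it bounds logarithmic normal sheaves using kernel bundles. It treats five kinds of base surface in turn. These require positivity results for tangent or logarithmic tangent bundles, section-domination lemmas based on cohomology vanishing, and analyses of the cases of equality.

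**What is new.** Sections 2 and 3 prove Theorem 1 without any of those steps. We keep two inputs: Horikawa's classification, and the standard fact that a curve on a very general surface deforms with the surface. The rest is Proposition 3, which is unaffected by fixed components of the branch curve, and a short check on polynomials. In every case other than the double planes, this gives the single inequality
$$2g-2\ \ge\ \min(\deg x,\deg t)$$
for curves on which two coordinate functions $x,t$ are nonconstant.

Section 4 is not needed for Theorem 1. It recovers the curve counts of [ANY] for each moduli component. It also answers, except for $p_g=3$, the question on Demailly hyperbolicity left open there. The counts in [ANY] for lower-dimensional strata are not part of Theorem 1, and we do not treat them.

**Credit for ideas.** The deformation method goes back to Clemens [Cl], Ein [E] and Xu [X]. Our connectedness condition is a variant of the linking argument of Chiantini and Lopez [CL] and of the "connected sections" of Haase and Ilten [HI]. Haase and Ilten also use a torus action, for base-point-free systems on toric threefolds; see also [CR]. The use of a secant line in §3.2 is in the spirit of [X, CL], and the resulting bound for double planes is essentially that of [CFZ]. We use no result of these papers.

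## 2. The genus bound

Let $W$ be a smooth projective surface, $L$ a divisor on $W$, and $V=H^0(W,2L)$. Assume that a general element of $V$ has smooth nonempty zero divisor. Let $X$ be the total space of $\mathcal O(L)$, with tautological section $z$. Each $F\in V$ defines a double cover
$$\rho:S_F=\{z^2=F\}\longrightarrow W,\qquad S_F\subset X,\qquad K_{S_F}=\rho^*(K_W+L).$$

**Lemma 2.** *Let $F\in V$ be very general. Let $f:C\to S_F$ be a morphism from a smooth projective curve, and let $G\in V$. Then $(C,f)$ has a first-order deformation mapping into $S_{F+\varepsilon G}$.*

*Proof.* Embed $C$ in $\mathbb P^3$ and identify $f$ with its graph. In the relative Hilbert scheme of the family $(\mathbb P^3\times S_F)_{F\in V}$, the locus of smooth curves is a countable union of smooth varieties $B_i$. By generic smoothness, the critical values of each map $B_i\to V$ lie in a proper closed subset of $V$. Take $F$ outside all these subsets. Then the tangent vector $G$ lifts to a tangent vector of some $B_i$ at $[f]$. ∎

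Fix such an $F$ with $S=S_F$ smooth. This choice does not depend on the coordinates introduced next.

**Coordinates.** Suppose that $W$ has an open subset $U=\mathbb C\times\mathbb C^*$, with coordinates $(x,t)$, such that the $\mathbb C^*$-action $(x,t)\mapsto(x,\lambda t)$ extends to $W$. Take $L$ supported on $W\setminus U$. Then $L$ is an invariant divisor, so the action lifts to $X$ as $(x,t,z)\mapsto(x,\lambda t,z)$. Hence $t\partial_t$ is a global vector field on $X$. So is $z\partial_z$, which generates scalar multiplication in the fibres.

The subspace $V\subset\mathbb C[x,t^{\pm1}]$ is invariant. It is therefore spanned by its *homogeneous elements*, meaning its nonzero elements of the form $t^jp(x)$. A *move* multiplies or divides such an element by $t$, by some $x-c$, or by a nonzero constant. We call $V$ *connected* if any two homogeneous elements are joined by a sequence of moves staying in $V$.

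Call a curve on $S$ *oblique* if it meets $\rho^{-1}(U)$ and both $x$ and $t$ are nonconstant on it. We write $\deg x$ and $\deg t$ for the degrees of these functions on its normalization.

**Proposition 3.** *If $V$ is connected, every oblique curve $C$ of genus $g$ on $S$ satisfies*
$$2g-2\ \ge\ K_S\cdot C-\max(\deg x,\deg t).$$

*Proof.* Suppose first that $z\equiv0$ on $C$. Then $C$ is smooth and $2C=\rho^*\rho(C)$. Since $x$ is nonconstant on it, $\rho(C)$ moves under $\mathbb C^*$. So $C^2\ge0$, and adjunction gives the result.

Now suppose $z\not\equiv0$ on the curve, and write $f:C\to S$ for its normalization. Let $T\subset f^*T_S$ be the line subbundle generically equal to $df(T_C)$. Put
$$N=f^*T_S/T,\qquad \mathcal E=f^*T_X/T.$$
Since $S$ is smooth, $\pi=d(z^2-F)$ gives an exact sequence of vector bundles
$$0\to N\to\mathcal E\xrightarrow{\ \pi\ }f^*\rho^*\mathcal O(2L)\to0 .$$
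As $\deg T\ge2-2g$, we have $\deg N\le 2g-2-K_S\cdot C$. So if the proposition fails, then
$$\deg N+\max(\deg x,\deg t)<0. \tag{1}$$

For $G\in V$, the deformation in Lemma 2 gives local sections of $f^*T_X$ that agree modulo $df(T_C)$. They define a section $s(G)\in H^0(\mathcal E)$. Differentiating $z^2=F+\varepsilon G$ gives $\pi(s(G))=G|_C$. By (1) we have $H^0(N)=0$. Thus $s(G)$ is the *only* global lift of $G|_C$, and $s$ is linear.

Let $\varphi$ be $t$ or $x-c$, and suppose that $G$ and $\varphi G$ both lie in $V$. Then $s(\varphi G)-\varphi\,s(G)$ is killed by $\pi$. It is therefore a rational section of $N$ with at most $\deg\varphi$ poles, counted with multiplicity. By (1) it vanishes:
$$s(\varphi G)=\varphi\, s(G).$$
Since $V$ is connected and spanned by homogeneous elements, all the sections $s(G)$ lie in a single line over the function field $\mathbb C(C)$.

On the other hand, $z\partial_z$ and $t\partial_t$ give global sections of $\mathcal E$. Their images under $\pi$ are the restrictions of $2F$ and $-t\,\partial F/\partial t$, both of which lie in $V$. By uniqueness, both sections are of the form $s(G)$. At a general point of $C$ we have $zt\ne0$, so the two vector fields span the plane $\ker dx\subset T_X$. This plane does not contain $T$, because $x$ is nonconstant on $C$. The two sections are therefore independent over $\mathbb C(C)$, a contradiction. ∎

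## 3. Proof of Theorem 1

### 3.1. Horikawa's classification

On the Hirzebruch surface $\mathbb F_d$, let $\Delta$ be a section with $\Delta^2=-d$, and let $\Gamma$ and $\Gamma_0$ be distinct fibres. Let $W$ be the blow-up of $\mathbb F_d$ at a finite set $P\subset\Gamma_0$, and let $E$ be the sum of the exceptional curves. We keep the names $\Delta,\Gamma$ for pullbacks, and use a tilde for strict transforms. Put
$$2L=a\Delta+b\Gamma-4E,\qquad n=p_g-1 .$$

We use the following result of Horikawa [H1, H2]. It is summarized in [CP, §3] and [ANY, §2].

**Classification.** *Fix an irreducible component of one of the moduli spaces in Theorem 1. Its general member is the minimal model of a smooth double cover $S_F$, with $F\in H^0(W,2L)$ general. Either $W=\mathbb P^2$ and $F$ has degree $8$ (for $p_g=3$) or $10$ (for $p_g=6$), or $(W,L)$ is given by a row of the following table, in which $k\ge2$.*

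| Row | Kind | $n$ | $d$ | $P$ | $(a,b)$ | $R$ |
|---|---|---|---|---|---|---|
| I | first | $\ge3$ | $0$ or $1$, $n-d$ odd | empty | $(6,\,n+3+3d)$ | $\frac{n-3-d}2\Gamma$ |
| II | first | $4k+1$ | $2k+2$ | empty | $(6,\,5d)$ | $(k-2)\Gamma$ |
| III | second | $\ge4$ | $0$ or $1$, $n-d$ odd | two points off $\Delta$ | $(6,\,n+5+3d)$ | $\frac{n-3-d}2\Gamma+\widetilde\Gamma_0$ |
| IV | second | $4k$ | $2k+1$ | one point on $\Delta$, one off | $(6,\,5d+3)$ | $(k-2)\Gamma+\widetilde\Gamma_0$ |
| V | second | $4$ | $1$ | one point, on $\Delta$ | $(8,10)$ | $\widetilde\Delta$ |
| VI | second | $5$ | $2$ | empty | $(8,14)$ | $\Delta$ |

*For the first kind $S_F$ is minimal. For the second kind it is the minimal model blown up once.*

The last column is explained in §3.3. In each row, $P$ is unique up to automorphisms of $\mathbb F_d$. So each moduli component is dominated by an open subset of a single space $V$, and a very general point of the component comes from a very general $F\in V$. Finiteness of the set of curves of genus at most 1 is a birational invariant of projective surfaces. It therefore suffices to prove it for $S=S_F$.

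### 3.2. Double planes

Let $F$ have degree $2m$, with $m\in\{4,5\}$. In any affine coordinates, $V$ is the space of polynomials of degree at most $2m$. It is connected, since removing factors reduces each $t^jp(x)$ to $1$.

Let $C\subset S$ be a curve whose image is not a line, and put $e=C\cdot\rho^*\mathcal O(1)$. Choose homogeneous coordinates $[u:v:w]$ so that $\rho(C)$ passes through $[0:1:0]$ and $[1:0:0]$. Set $x=u/w$ and $t=v/w$. Then $C$ is oblique. Each of the two pencils has its base point on $\rho(C)$, so $\deg x,\deg t\le e-1$. Proposition 3 gives
$$2g-2\ \ge\ (m-3)e-(e-1)=(m-4)e+1>0. \tag{2}$$

Thus every curve of genus at most 1 lies over a line. A general tangent line to the smooth branch curve is simply tangent at just one point. So all but finitely many lines have at least $2m-2\ge6$ transverse intersections with it. The preimage of such a line is irreducible of genus at least 2. This proves Theorem 1 for double planes.

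### 3.3. All other cases

Take standard coordinates $(x,t)$ on $\mathbb F_d\setminus(\Delta\cup\Gamma)=\mathbb C^2$, with $\Gamma_0=\{t=0\}$. The polar divisors of $x$ and $t$ on $\mathbb F_d$ are $\Delta+d\Gamma$ and $\Gamma$. The action $t\mapsto\lambda t$ extends to $\mathbb F_d$ and fixes $\Gamma_0$ pointwise, so it lifts to $W$. We are thus in the setting of §2, with $U=\{t\ne0\}\subset\mathbb C^2$.

The space $V$ consists of the sections of $a\Delta+b\Gamma$ on $\mathbb F_d$ with multiplicity at least 4 at each point of $P$. Hence a nonzero $t^jp(x)$ lies in $V$ exactly when
$$j\ge0,\quad \deg p\le a,\quad j+d\deg p\le b,\quad\text{and}\quad j+\operatorname{ord}_c p\ge4\ \text{ for all }c\in P. \tag{3}$$
Here points of $\Gamma_0$ are labelled by their $x$-coordinate. The point on $\Delta$ is $\infty$, and $\operatorname{ord}_\infty p=a-\deg p$.

**The space $V$ is connected.** We join each homogeneous element $t^jp(x)$ to $t^4$. Let $q=\prod(x-c)$, the product being over $c\in P\setminus\{\infty\}$.

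If $j\ge4$, remove the factors of $p$ one at a time, and then divide by $t$ until reaching $t^4$.

If $j<4$, remove factors of $p$ until reaching $t^jq^{4-j}$. Multiply by $t$ until reaching $t^4q^{4-j}$, and then remove the remaining factors of $q^{4-j}$. These moves preserve (3) provided that
$$4+d\deg(q^{4-j})\le b .$$
This holds in every row:

- In rows I, II, V and VI, we have $q=1$ and $b\ge6$.
- In row III, we have $d\le1$, $\deg(q^{4-j})\le\deg p\le6$ and $b\ge10$.
- In row IV, we have $\deg q=1$ and $4+4d\le5d+3$.

**The inequality.** Since $K_W\sim-2\Delta-(d+2)\Gamma+E$, we have
$$K_W+L\sim(\Delta+d\Gamma)+\Gamma+R,\qquad R\sim\left(\tfrac a2-3\right)\Delta+\left(\tfrac b2-2d-3\right)\Gamma-E .$$
The last column of the table gives an effective representative of $R$ supported off $U$. The other two summands bound the poles of $x$ and $t$. So every oblique curve $C$ satisfies $K_S\cdot C\ge\deg x+\deg t$, and Proposition 3 gives
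$$2g-2\ \ge\ \min(\deg x,\deg t)\ >\ 0. \tag{4}$$

**Conclusion.** A curve of genus at most 1 is therefore either one of the finitely many curves outside $\rho^{-1}(U)$, or a component of a fibre of $x$ or of $t$. A surface of general type has no pencil of rational or elliptic curves. So only finitely many fibres of $x$ or $t$ have a component of genus at most 1. This completes the proof of Theorem 1. ∎

## 4. Complements

### 4.1. Counting the curves

**Proposition 4.** *The very general Horikawa surface in each component has the following numbers of rational and elliptic curves.*

| Family | Rational | Elliptic |
|---|---|---|
| Double plane, degree 8 | 0 | 1320 |
| Double plane, degree 10; row VI | 0 | 0 |
| Row I, $n=3$ | 0 | 120 |
| Row I, $n=4$ | 0 | 71 |
| Row I, $n\ge5$; row III | 0 | $10n+30$ |
| Rows II and IV | 1 | $10n+30$ |
| Row V | 0 | 2 |

*Proof.* **Double planes.** Classically, the only special tangents of a general plane curve are ordinary flex lines and ordinary bitangents. So the preimage of a line has genus at least $m-3$, with equality exactly for bitangents. By Plücker's formula, a general octic has $\frac12\cdot8\cdot6\cdot55=1320$ bitangents.

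In the other cases, (4) leaves the curves over fibres of $t$, over $\widetilde\Delta$, and over the curves $x=c$. We use the following dimension count. Among binary forms of degree $r$, those with fewer than $r-1$ distinct roots have codimension 2. The same holds among forms vanishing at a prescribed point. Suppose $V$ restricts onto such a space on each curve of a one-parameter family. Then on every one of these curves a general $F$ has at worst one double root.

**Fibres of $t$.** By (3), the degrees of $p$ occurring in $V$ are $0,\dots,a$ in rows I and III. They are $0,\dots,a-1$ in the other rows, where $\widetilde\Delta$ is consequently a branch component. Any fibre missing $P$ has the form $t=1$ in suitable coordinates, so the dimension count applies to all such fibres. Their preimages are thus smooth of genus $a/2-1$, or irreducible with one node.

Put $u=1/x$. By (3), the quartic tangent cone of $F$ at a point of $P$ is:

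- $t$ times a general cubic, at points off $\Delta$;
- $tu$ times a general quadric, at the point on $\Delta$ in row IV;
- $u$ times a general cubic, in row V.

So each exceptional curve has four distinct branch points and lifts to a smooth elliptic curve. In row V so does $\widetilde\Gamma_0$, because $F(x,0)$ is a general quartic. In rows III and IV, $t$ divides $F$ and $\widetilde\Gamma_0$ is a branch component. The reduced fibre over $t=0$ then consists of two elliptic curves joined by a $(-1)$-curve.

In rows I–IV, Noether's formula gives $\chi_{\rm top}(S)=12(n+2)-(2n-2)=10n+26$. The fibres $S_c$ of the genus 2 fibration $t$ therefore satisfy
$$\sum_c\bigl(\chi_{\rm top}(S_c)+2\bigr)=10n+30 .$$
A nodal fibre contributes 1 and is one elliptic curve. The special fibre in rows III and IV contributes 2 and contains two elliptic curves. So the fibres contain exactly $10n+30$ elliptic curves. In rows V and VI the nodal fibres have genus 2, so the fibres contain two elliptic curves and none, respectively.

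**Remaining curves when $d\ge1$.** A curve over $x=c\in\mathbb C$ is oblique for the coordinates $(x+t,t)$, to which §3.3 applies equally. Only $\widetilde\Delta$ remains.

In rows II, IV, V and VI it lifts to a rational curve of self-intersection $\widetilde\Delta^2/2$. This curve is contracted in the minimal model exactly in rows V and VI.

In rows I and III with $d=1$, the coefficient of $x^6$ in $F$ is a general polynomial of degree $b-6$, subject in row III to vanishing at $t=0$. So $\widetilde\Delta$ lifts to a curve of genus $b/2-4$. This is 1 in row I with $n=4$, and at least 2 otherwise.

**Remaining curves when $d=0$.** Let $x=c\in\mathbb P^1$ be a curve missing $P$. On it, $V$ restricts onto all forms of degree $b$ in row I, and onto those vanishing at $t=0$ in row III. Its preimage thus has genus at least $b/2-2$. On each of the two curves through $P$ in row III, $F$ is $t^4$ times a general form of degree $b-4$, which gives genus $b/2-3\ge2$.

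So further curves of genus at most 1 occur only when $b=6$, that is, in row I with $n=3$. There, by symmetry, the second ruling contributes another 60 elliptic curves. ∎

### 4.2. Demailly hyperbolicity

The following was known for double planes of degree 10 [RR]. It is left open in [ANY] for the other surfaces of Theorem 1.

**Corollary 5.** *Let $S_0$ be a surface as in Theorem 1 with $p_g\ge4$, and let $A$ be an ample divisor on it. There is an $\epsilon>0$ such that $2g(C)-2\ge\epsilon\,A\cdot C$ for all but finitely many curves $C\subset S_0$.*

We use Vojta's height inequality [V] in the following form. Let $Y\to B$ be a fibration of a smooth projective surface over a curve, with general fibre connected of genus at least 2. For every $\eta>0$ there is a constant $c$ such that every curve $C\subset Y$ dominating $B$ satisfies
$$K_Y\cdot C\le(2+\eta)(2g(C)-2)+c\deg(C/B).$$

*Proof.* For double planes of degree 10, the claim follows from (2) and Theorem 1, since curves over lines have bounded degree.

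In the other cases, let $Y\to S$ be a sequence of blow-ups after which $x$ and $t$ are morphisms, and pull $A$ back to $Y$. Apply Vojta's inequality with $\eta=1$ to the Stein factorizations of $x$ and $t$. Together with (4), it gives a constant $c>0$ such that all oblique curves satisfy
$$K_Y\cdot C\ \le\ 3(2g-2)+c\min(\deg x,\deg t)\ \le\ (3+c)(2g-2).$$
Since $K_Y$ is big, $rK_Y-A$ is linearly equivalent to an effective divisor for some $r>0$. Hence $A\cdot C\le rK_Y\cdot C$ for all but finitely many $C$. This settles the oblique curves.

The other curves lie outside the preimage of $U$ or in fibres of $x$ or $t$, so they have bounded $A$-degree. By Theorem 1, all but finitely many of them have $2g-2\ge2$. ∎

## References

[ANY] A. Aravena, J. Negrete, W. Yeong, *Pseudo-hyperbolicity of Horikawa surfaces*, arXiv:2608.08276.

[CFZ] C. Ciliberto, F. Flamini, M. Zaidenberg, *A remark on the intersection of plane curves*, arXiv:1704.00320.

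[CL] L. Chiantini, A. F. Lopez, *Focal loci of families and the genus of curves on surfaces*, Proc. Amer. Math. Soc. 127 (1999); arXiv:math/9903044.

[Cl] H. Clemens, *Curves on generic hypersurfaces*, Ann. Sci. École Norm. Sup. 19 (1986), 629–636.

[CP] C. Ciliberto, R. Pardini, *On some boundary divisors in the moduli spaces of stable Horikawa surfaces with $K^2=2p_g-3$*, arXiv:2502.16322.

[CR] I. Coskun, E. Riedl, *Algebraic hyperbolicity of very general surfaces*, arXiv:1912.07689.

[E] L. Ein, *Subvarieties of generic complete intersections*, Invent. Math. 94 (1988), 163–169.

[H1] E. Horikawa, *Algebraic surfaces of general type with small $c_1^2$, I*, Ann. of Math. 104 (1976), 357–387.

[H2] E. Horikawa, *Algebraic surfaces of general type with small $c_1^2$, II*, Invent. Math. 37 (1976), 121–155.

[HI] C. Haase, N. Ilten, *Algebraic hyperbolicity for surfaces in toric threefolds*, arXiv:1903.02681.

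[RR] X. Roulleau, E. Rousseau, *On the hyperbolicity of surfaces of general type with small $c_1^2$*, J. London Math. Soc. 87 (2013), 453–477.

[V] P. Vojta, *On algebraic points on curves*, Compositio Math. 78 (1991), 29–36.

[X] G. Xu, *Subvarieties of general hypersurfaces in projective space*, J. Differential Geom. 39 (1994), 139–172.
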